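# Stable localized states over a patterned background without pinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a patch of large-amplitude pattern can persist stably inside a pattern of smaller amplitude in general one-dimensional parabolic systems with reflection symmetry, variational or not. The patch is held in place by the conservation of the number of wavelengths on a long ring. It exists in an explicit parameter window of algebraic width, whereas pinning acts over an exponentially small range. Bistability alone is shown to be insufficient. We give normal-form conditions that replace it, and in the generic case a single sign decides stability.

---

Localized states sitting on a periodic background have been seen in liquid-crystal light valves [1], in two-frequency Faraday waves [2] and in simulations of atomic vapors [3]. Bortolozzo, Clerc, Falcon, Residori and Rojas [4] explained them by adding non-resonant terms to the amplitude equation

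$$\partial_tA=\mu A-\nu|A|^2A+\alpha|A|^4A-|A|^6A+\partial_x^2A. \tag{1}$$

In their formal theory, two fronts near the Maxwell point are locked by the non-adiabatic effect [5], and the coexistence of two patterns is the only requirement. Near onset, and for a given background, such a locking range is exponentially small [6]. The rigorous theory of the resulting snaking mostly concerns uniform backgrounds, and it either assumes nondegenerate fronts [7] or verifies them by computer [8]. For patterned backgrounds there are numerical studies of Swift–Hohenberg models [9,10] and a normal form for fronts in conservative systems [11].

A second mechanism is known from phase equations and model amplitude equations. Conservation of the total phase can stabilize domains of different wavenumber [12–14], much as conservation of mass stabilizes a two-phase fluid [15]. The aim of this paper is to turn this idea into a theorem for the original partial differential equation. We obtain existence and nonlinear stability of localized states in a general class of systems, with no hypothesis on fronts or on exponentially small terms. The window we find is a fixed fraction of the bistable range when Eq. (1) applies. In the generic case, where Eq. (1) does not apply, it is asymptotically wider than that whole range.

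Let $u(x,t)\in\mathbb R^n$ satisfy

$$\partial_tu=\mathcal D\,\partial_x^{2m}u+\mathcal N(u,\dots,\partial_x^{2m-1}u;\lambda),\qquad \lambda\in\mathbb R^3. \tag{2}$$

Here $\mathcal N$ is smooth, $\mathcal N(0;\lambda)=0$, the equation is invariant under $x\to-x$, and the eigenvalues of $(-1)^m\mathcal D$ have negative real parts. We assume a Turing point at $\lambda=0$. All growth rates of the modes $e^{ikx}$ have negative real parts, except for a simple one that vanishes at $k=\pm1$. It equals $-(|k|-1)^2$ to leading order and has the real eigenvector $\hat u$.

Stationary solutions obey a reversible system $U'=\mathcal V(U;\lambda)$ for the jet $U=(u,\dots,\partial_x^{2m-1}u)$. The only imaginary eigenvalues of $D\mathcal V(0;0)$ are $\pm i$, each with a $2\times2$ Jordan block. Let $E_h$ be the sum of the other generalized eigenspaces.

We use the reversible normal form theorem [16,17]. For every $M$ there is a polynomial map $\Psi$ of $Z=(A,B)\in\mathbb C^2$, with coefficients as smooth in $\lambda$ as needed, such that

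$$\mathcal V(\Psi(Z))=D\Psi(Z)\,G(Z)+O(|Z|^{M+1}). \tag{3}$$

At $Z=0$, $\lambda=0$ it is tangent to the center subspace, and it carries $(A,B)\to(\bar A,-\bar B)$ to the reflection. Its $u$-component is $(A+\bar A)\hat u+O(|B|+|\lambda||Z|+|Z|^2)$. The system $Z'=G(Z)$ is

$$A'=iA+B+iAP,\qquad B'=iB+iBP+AQ, \tag{4}$$

where $P$ and $Q$ are real polynomials in $R^2=|A|^2$ and $J=\operatorname{Im}\bar AB$:

$$\begin{aligned}P&=p_0+pR^2+O(R^4+|J|),\\ Q&=-\mu+\nu R^2-\alpha R^4+qR^6+bJ+O(R^8+R^2|J|+J^2).\end{aligned} \tag{5}$$

The coefficients depend on $\lambda$, and raising $M$ leaves them unchanged. With $A=Re^{i\psi}$ and $B=(S+iJ/R)e^{i\psi}$, Eq. (4) becomes

$$R'=S,\quad S'=F:=\frac{J^2}{R^3}+RQ,\quad J'=0,\quad \psi'=\Phi:=1+P+\frac J{R^2}. \tag{6}$$

To interpret $p$ and $b$, put $A=\mathsf Ae^{ix}$, so that Eq. (4) reads $(\partial_x-iP)^2\mathsf A=\mathsf AQ$. When $p_0=\mu=\nu=0$, its lowest-order terms are the stationary form of the equation [18,19]

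$$\partial_t\mathsf A=\mathsf A_{xx}+i\gamma_1|\mathsf A|^2\mathsf A_x+i\gamma_2\mathsf A^2\bar{\mathsf A}_x+\gamma_3|\mathsf A|^4\mathsf A, \tag{7}$$

with $\gamma_1=b/2-3p$, $\gamma_2=-b/2-p$ and $\gamma_3=\alpha+p(b-p)$. In the scaling of Ref. [4], $|A|\sim\mu^{1/6}$ and $\partial_x\sim\mu^{1/2}$, the two gradient terms are of order $\mu^{5/6}|A|$. They exceed every term kept in Eq. (1), so that equation presupposes $p=b=0$.

These terms can destroy localized peaks while leaving bistability intact. Add $i\gamma A^2\bar A_x$ to Eq. (1), with $\nu>0$ and $5\gamma^2\ge16\alpha$, and set $\phi(\rho)=\mu-\nu\rho+\alpha\rho^2-\rho^3$. A constant state with $\rho=|A|^2$ and $\phi(\rho)=0$ has the dispersion relation

$$(\sigma+\xi^2-2\rho\phi')(\sigma+\xi^2)+\gamma^2\rho^2\xi^2=0 .$$

Hence both states with $\phi'<0$ remain linearly stable. Stationary solutions conserve $J=\operatorname{Im}\bar AA_x+\gamma\rho^2/4$ and satisfy $R''=H(R^2)/R^3$, where

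$$H(\rho)=J^2+\rho^2\left[-\mu-\tfrac32\gamma J+\nu\rho+(\tfrac5{16}\gamma^2-\alpha)\rho^2+\rho^3\right].$$

Suppose that a bounded solution has $R\to R_\infty>0$ at one end and $R_1=\sup R>R_\infty$. Then $H(R_\infty^2)=0$. The first integral $\frac12R'^2=\int_{R_\infty}^RH/R^3\,dR$ is nonnegative on $[R_\infty,R_1]$ and vanishes at $R_1$. So $H$ must first become positive and later negative. This is impossible, because $H'/\rho$ is increasing. Two stable patterns therefore coexist in this model, yet there is no stationary front between them and no localized peak over any pattern.

The same argument locates the right bifurcation point. For a front of Eq. (6) between two nonzero amplitudes, $H=J^2+\rho^2Q$ vanishes at both, and in between it is first positive and then negative. Since $H(0)\ge0$, the function $H'/\rho$ has three positive zeros. Such fronts can therefore shrink to $Z=0$ as $\lambda\to0$ only if $\mu=\nu=\alpha=0$ at $\lambda=0$.

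We assume this from now on. We also assume that $(\mu,\nu,\alpha)$ are local coordinates for $\lambda$ and that $q(0)>0$, and we rescale $Z$ so that $q(0)=1$. Henceforth $p$ and $b$ denote their values at $\lambda=0$. For small $\delta>0$ put

$$\nu=\delta^4\hat\nu,\quad \alpha=\delta^2\hat\alpha,\quad R=\delta a,\quad J=\delta^5I,\quad X=\delta^3x,\quad \mu-b(\lambda)J=\delta^6\mu_e .$$

Then $\lambda=O(\delta^2)$, and Eq. (6) gives $a''=W_a+O(\delta)$, where

$$W=-\frac{I^2}{2a^2}-\frac{\mu_e}2a^2+\frac{\hat\nu}4a^4-\frac{\hat\alpha}6a^6+\frac18a^8. \tag{8}$$

We treat two cases. In each, $J$ is a free constant of integration, which we replace by a scaled variable $\zeta$, and we set $\Theta=-\partial_\zeta W$.

- *Case 1 (generic): $pb\ne0$.* Put $\mu=\delta^5\hat\mu$. Then $I=\hat\mu/b+O(\delta)$, $\zeta=\mu_e$ and $\Theta=a^2/2$. Set $\epsilon=\delta^8$, $\tau=0$ and $k(\Theta)=1+p_0+2p\delta^2\Theta$.
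- *Case 2 (that of Ref. [4]): $p=b=0$.* Put $\mu=\delta^6\hat\mu$. Then $\mu_e=\hat\mu+O(\delta)$, $\zeta=I$ and $\Theta=I/a^2$. Set $\epsilon=\delta^6$, $\tau=1$ and $k(\Theta)=1+p_0+\delta^3\Theta$.

In both cases $\partial_\zeta\Theta=\tau/a^2$, and the local wavenumber is $\psi'=k(\Theta+O(\delta))$. We take

$$\hat\alpha>0,\qquad 2\hat\alpha^2/9<\hat\nu<\hat\alpha^2/3, \tag{9}$$

which is the range where Eq. (1) has a Maxwell point between two nonzero amplitudes.

Because $J$ is free, the Maxwell point extends to a curve. With $\rho=a^2$, a front between $\rho_-$ and $\rho_+>\rho_-$ exists when

$$8\rho\,(W-W_0)=(\rho-\rho_0)(\rho-\rho_-)^2(\rho-\rho_+)^2,\qquad 0\le\rho_0<\rho_-, \tag{10}$$

for some constant $W_0$. Put $\Sigma_1=\rho_-+\rho_+$ and $\Sigma_2=\rho_-\rho_+$. Comparing coefficients gives

$$\Sigma_1=\tfrac23\hat\alpha-\tfrac12\rho_0,\qquad \Sigma_2=\hat\nu-\tfrac12\Sigma_1^2-\Sigma_1\rho_0,$$
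$$4I^2=\rho_0\Sigma_2^2,\qquad 4\mu_e=2\Sigma_1\Sigma_2+\rho_0(\Sigma_1^2+2\Sigma_2).$$

It follows that $d\mu_e/d\rho_0=\varpi/4$ and $dI^2/d\rho_0=\Sigma_2\varpi/4$, where

$$\varpi=(\rho_0-\rho_-)(\rho_0-\rho_+)=\tfrac{15}8\rho_0^2-\hat\alpha\rho_0+\hat\nu-\tfrac29\hat\alpha^2 .$$

The first zero of $\varpi$ is

$$\rho_*=\tfrac4{15}\left(\hat\alpha-\sqrt{\tfrac83\hat\alpha^2-\tfrac{15}2\hat\nu}\right)>0 .$$

For $0\le\rho_0<\rho_*$ we have $\varpi>0$, $\rho_0<\Sigma_1/2$ and

$$\Sigma_1^2-4\Sigma_2=4(\hat\alpha^2/3-\hat\nu)+\tfrac23\hat\alpha\rho_0-\tfrac54\rho_0^2>0 .$$

Thus $\rho_0<\rho_-<\rho_+$ on this interval. Along it, $|I|$ increases from $0$ to its value $I_*$ at $\rho_*$. Likewise $\mu_e$ increases from the Maxwell point $\mu_M=\frac13\hat\alpha(\hat\nu-\frac29\hat\alpha^2)$ to $\mu_*=\mu_M+\frac14\int_0^{\rho_*}\varpi\,d\rho_0$. There is therefore a front for every $\hat\mu$ in the window

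$$|\hat\mu|<|b|I_*\quad\text{(case 1)},\qquad \mu_M<\hat\mu<\mu_*\quad\text{(case 2)}. \tag{11}$$

In case 2 either sign of $I$ may be chosen, and $I\neq0$.

Let $a_f(X)$ be the decreasing front, $\zeta_f$ its value of $\zeta$, and $\Theta_\pm$ the values of $\Theta$ at $\rho_\pm$. In both cases $\Theta_+\ne\Theta_-$. We fix the origin so that $\Theta(a_f)$ minus the step from $\Theta_+$ to $\Theta_-$ at $X=0$ has zero integral.

Now consider a ring of length $L=\ell/\delta^3$ carrying $N$ wavelengths. Define a width $\Delta$ by the lever rule

$$\frac{2\pi N}L=k(\Theta_+)\frac\Delta\ell+k(\Theta_-)\Big(1-\frac\Delta\ell\Big). \tag{12}$$

We write $\|\cdot\|$ for the $C^{2m-1}$ norm on the ring and $\|\cdot\|_0$ for the sup norm.

**Theorem.** *Assume case 1 with $pb<0$, or case 2. Fix $\hat\alpha,\hat\nu$ satisfying (9) and a compact subset of the window (11). There are constants $c_0,\ell_0$ and an absolute constant $K$ such that, for every $\ell\ge\ell_0$ and every large $M$, there are $g,\delta_0>0$ with the following property. Let $\delta<\delta_0$, let $\hat\mu$ lie in the compact set, and let $N$ be any integer for which*

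$$c_0\ln\ell\le\Delta\le\ell-c_0\ln\ell .$$

*(i) Equation (2) has two even stationary solutions on the ring,*

$$u=\pm2\delta\,a(\delta^3x)\cos\psi(x)\,\hat u+O(\delta^2), \tag{13}$$

*with $\psi(x+L)=\psi(x)+2\pi N$ and $a(X)=a_f(|X|-\Delta/2)+O(\ell^{-5})$ for $|X|\le\ell/2$.*

*(ii) Their spectrum lies in $\operatorname{Re}\sigma\le-g\epsilon$, except for two eigenvalues belonging to odd perturbations. One is zero, and the other is real with modulus at most $\delta^{M-K}$. In particular, the solutions are asymptotically stable under even perturbations, that is, under no-flux conditions on half the ring.*

*(iii) There is a torus $\mathbb T$ of profiles of the form (13), with envelope and carrier shifted independently, that passes within $\delta^{M-K}$ of these solutions. Every solution of Eq. (2) that starts within $\delta^K$ of $\mathbb T$ stays within $\delta^2$ of $\mathbb T$ for all $t\ge0$, and eventually within $\delta^{M-K}$.*

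*In case 1 with $pb>0$, the solutions in (i) exist but are unstable.*

The exceptional eigenvalue in (ii) corresponds to the envelope sliding over the carrier, and (iii) shows that such sliding cannot destroy the state. If $\mu$ is changed at fixed $L$ and $N$, the width simply readjusts according to Eq. (12). In case 1, at a single value of $\lambda$, the number of admissible $N$ is of order $\ell/\delta$.

We first construct the envelope. Its analysis is close to that of the van der Waals problem [15]. On $[0,\ell/2]$, consider the problem for a function $a$ and a constant $\zeta$,

$$a''=W_a,\qquad a'(0)=a'(\ell/2)=0,\qquad \int_0^{\ell/2}\Theta\,dX=\Theta_+\frac\Delta2+\Theta_-\frac{\ell-\Delta}2, \tag{14}$$

and let $\mathsf L=-\partial_X^2+W_{aa}$.

**Lemma 1.** *For large $\ell$ and $\Delta$ as in the theorem, Eq. (14) has a solution within $O(\ell^{-5})$ of $(a_f(X-\Delta/2),\zeta_f)$, with invertible linearization. Extend $a$ evenly and $\ell$-periodically. If $r$ and $h$ are $\ell$-periodic and $\int(\Theta_ar+\tau h/a^2)=0$, then*

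$$\langle\mathsf Lr,r\rangle+\tau\int|h|^2/a^2\ge0, \tag{15}$$

*with equality only if $r$ is a multiple of $a'$ and $\tau h=0$.*

*Proof.* Norms in this proof are in $L^2$ unless stated otherwise. Let $\beta>0$ be a lower bound for the exponential rate at which $a_f$ and its derivatives converge. Put $d=6\beta^{-1}\ln\ell$ and $c_0=12/\beta$. Let $\tilde a$ be $a_f(X-\Delta/2)$, cut off smoothly so that it equals its limits for $|X-\Delta/2|\ge d$. Then $(\tilde a,\zeta_f)$ solves Eq. (14) up to $O(\ell^{-6})$. With $\mathsf L$ evaluated at $\tilde a$, we also have $\mathsf L\tilde a'=O(\ell^{-6})$.

On the line, $-\partial_X^2+W_{aa}(a_f)$ has the nodeless null function $a_f'$, and $W_{aa}>0$ at both ends. It is therefore uniformly positive on the orthogonal complement of $a_f'$. Take a partition $\chi_0^2+\chi_1^2=1$, with $\chi_0=1$ within $d/4$ of the front and $\chi_0=0$ beyond $d/2$. The localization error is $O(d^{-2})$, so $\langle\mathsf Lr,r\rangle\ge c_1\|r\|^2$ whenever $\chi_0r\perp\tilde a'$, with $c_1>0$ independent of $\ell$.

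The second Neumann eigenvalue of $\mathsf L$ is thus at least $c_1$. The first is $\lambda_{\min}=O(\ell^{-6})$, with normalized eigenfunction $r_0=\tilde a'/\|\tilde a'\|+O(\ell^{-6})$. Since $\langle\Theta_a,\tilde a'\rangle=\Theta_--\Theta_+$, the number $\langle\Theta_a,r_0\rangle$ is bounded away from zero.

The linearization of Eq. (14), with $h$ constant, is

$$-\mathsf Lr+\Theta_ah=f_1,\qquad \int(\Theta_ar+\tau h/a^2)=f_2 .$$

Write $r=c_rr_0+r_\perp$ with $r_\perp\perp r_0$. Projecting the first equation on $r_0$ and on its complement, and then using the second equation, gives

$$|h|\le C(\|f_1\|+|\lambda_{\min}c_r|),\qquad \|r_\perp\|\le C(\|f_1\|+\sqrt\ell\,|h|),$$
$$|c_r|\le C(|f_2|+\sqrt\ell\,\|r_\perp\|+\ell|h|).$$

As $\ell\lambda_{\min}\to0$, the inverse from $L^2\times\mathbb R$ to $H^2\times\mathbb R$ has norm $O(\ell)$. The second derivatives of the nonlinear problem are $O(\ell)$. The contraction principle therefore gives a solution within $O(\ell^{-5})$, depending continuously on $\hat\mu$ and $\Delta$. The spectral facts above persist for it, with errors $O(\ell^{-5})$.

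For (15), split $r$ into its odd and even parts. The odd part does not enter the constraint. It obeys Dirichlet conditions on $[0,\ell/2]$, for which $\mathsf La'=0$ and the second eigenvalue is at least the second Neumann one. So $\mathsf L\ge0$ on odd functions, with kernel spanned by $a'$. For the even part, the constraint gives $|c_r|^2\le C\ell(\|r_\perp\|^2+\tau\|h\|^2)$. The remaining terms of (15) are thus at least $(C^{-1}-C\ell|\lambda_{\min}|)(\|r_\perp\|^2+\tau\|h\|^2)$, and they vanish only if the even part and $\tau h$ do. ∎

From now on $\ell$ is fixed. For $\delta>0$, the conditions $S(0)=S(L/2)=0$, $\psi(0)=0$ and $\psi(L/2)=\pi N$ turn Eq. (6) into an $O(\delta)$ perturbation of Eq. (14), by Eq. (12). The implicit function theorem and reflection give an exact $L$-periodic solution $Z_0(x)$ of Eq. (4), whose scaled amplitude is $a+O(\delta)$.

We shall see that its slow eigenvalues $\sigma=\epsilon\Lambda$ are governed by the $\ell$-periodic problem

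$$(\mathsf L+\tau\Lambda)r=\Theta_ah,\qquad y'=\Theta_ar+\tau h/a^2,\qquad h'=c\Lambda a^2y, \tag{16}$$

with $c=-2pb$ in case 1 and $c=1$ in case 2. In case 2 this is the linearization of Eq. (1). In case 1 it is the linearization of the Cahn–Hilliard equation $c\,\partial_T\Theta=\partial_X(a^{-2}\partial_X\mu_e)$, where $T=\epsilon t$ and $\mu_e$ is defined by $a''=W_a$. The limit problem is thus variational even when Eq. (2) is not.

**Lemma 2.** *Zero is an eigenvalue of Eq. (16) of algebraic multiplicity two. If $c>0$, all other eigenvalues are real and negative. If $c<0$, there is a positive eigenvalue.*

*Proof.* Multiply the first equation by $\bar r$, use the other two, and integrate by parts:

$$\Lambda\int(\tau|r|^2+ca^2|y|^2)=-\langle\mathsf Lr,r\rangle-\tau\int|h|^2/a^2 .$$

Periodicity of $y$ is the constraint of Lemma 1. For $c>0$, the integral on the left vanishes only for the trivial solution, because $\Theta_a$ has no zero. Hence $\Lambda$ is real and $\Lambda\le0$.

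At $\Lambda=0$, Lemma 1 makes $r$ a multiple of $a'$, and then $h=0$. The kernel is spanned by $(r,y,h)=(a',\Theta,0)$ and $(0,1,0)$. A Jordan chain over a kernel element $(r,y,0)$ would satisfy $\mathsf Lr_1+\tau r=\Theta_ah_1$ and $h_1'=ca^2y$. Multiplying the first relation by $\bar r$ gives $\int(\tau|r|^2+ca^2|y|^2)=0$, so there is no chain.

In case 1, Eq. (16) reduces to $(a^{-1}\mathsf La^{-1}y')'=c\Lambda a^2y$. This self-adjoint fourth-order problem has infinitely many eigenvalues, and changing the sign of $c$ reverses them. ∎

The zeros of the characteristic determinant of Eq. (16) are isolated, and $(\hat\mu,\Delta)$ ranges over a compact set. We can thus fix $g>0$ such that no eigenvalue has $0<|\Lambda|\le3g$.

We now return to Eq. (2). Let $\mathbb T$ consist of the $u$-components $w$ of $\Psi(Z(x))$, where $Z(x)=e^{i\vartheta}Z_0(x-x_0)$. By Eq. (3), the jet of $w$ equals $\Psi(Z)+O(\delta^M)$, and $w$ solves Eq. (2) up to $O(\delta^M)$. Both statements may be differentiated in $x$, $\vartheta$ and $x_0$. Let $\mathcal L$ be the linearization of Eq. (2) at $w$.

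Below, $K$ denotes an exponent independent of $M$ and $\ell$, which may grow from line to line. Constant factors are absorbed by reducing $\delta_0$.

**Lemma 3.** *Let $c>0$ and $M\ge9$. There is $\eta>0$ such that, for small $\delta$,*

$$\|(\sigma-\mathcal L)^{-1}f\|\le\delta^{-K}\|f\|_0\quad\text{whenever}\quad |\sigma|\ge g\epsilon,\quad |\arg(\sigma+2g\epsilon)|\le\tfrac\pi2+\eta .$$

*The disc $|\sigma|<g\epsilon$ contains exactly two eigenvalues, counted with multiplicity.*

*Proof.* The constant-coefficient operator at $u=0$, $\lambda=0$ has no nonzero spectrum in some sector $|\arg\sigma|\le\pi/2+2\eta<\pi$. For $|\sigma|\ge\sigma_0>0$ in this sector, its resolvent is convolution with a kernel whose derivatives of order less than $2m$ are uniformly integrable. It is therefore bounded from $C^0$ to $C^{2m-1}$, uniformly in $L$. Since $\mathcal L$ differs from this operator by $O(\delta)$ terms of order less than $2m$, only small $\sigma$ remain to be treated.

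We first reduce $(\mathcal L-\sigma)v=f$ to four dimensions. Write the jet of $v$ as $D\Psi(Z)z+z_h$, with $z\in\mathbb C^4$ and $z_h$ in the complexification of $E_h$. Differentiating Eq. (3) gives

$$z'=M_{11}z+M_{12}z_h+O(f),\qquad z_h'=M_{21}z+M_{22}z_h+O(f),$$

where

$$M_{11}=DG(Z)+\sigma\mathcal B+O(|\sigma|\delta+\delta^M),\qquad M_{12}=O(\delta+|\sigma|),$$
$$M_{22}=\mathcal A_h+O(\delta+|\sigma|),\qquad M_{21}=O(|\sigma|+\delta^M).$$

Here $\mathcal B$ is a constant matrix, and $\mathcal A_h$ is the hyperbolic part of $D\mathcal V(0;0)$.

Let $G_0$ be the value of $DG$ at $Z=0$, $\lambda=0$. The map $\Gamma\mapsto\mathcal A_h\Gamma-\Gamma G_0$ has no imaginary eigenvalue. By contraction, the equation

$$\Gamma'=M_{22}\Gamma-\Gamma M_{11}+M_{21}-\Gamma M_{12}\Gamma$$

has an $L$-periodic solution $\Gamma=O(|\sigma|+\delta^M)$, analytic in $\sigma$. Then $z_h-\Gamma z$ solves a decoupled hyperbolic equation and is $O(\|f\|_0)$. What remains is

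$$z'=\big[DG(Z)+\sigma\mathcal B+O(|\sigma|(\delta+|\sigma|)+\delta^M)\big]z+O(\|f\|_0).$$

A constant change of variables $1+O(\sigma)$ removes the blocks of $\mathcal B$ that couple the eigenvalues $i$ and $-i$. In each diagonal block the lower-left entry of $\mathcal B$ equals one, because the spatial eigenvalues $ik$ of the trivial state satisfy $(ik\mp i)^2=\sigma(1+o(1))$.

Let $z_A$ and $z_B$ denote the components of $z$ along $(A,\bar A)$ and $(B,\bar B)$. We have obtained the linearization of Eq. (4), with $\sigma z_A$ added to the equation for $z_B$. Apart from the forcing, the errors in the two equations are

$$e_A=O(|\sigma|+\delta^M)|z|,\qquad e_B=O(|\sigma|)\big(|z_B|+(\delta+|\sigma|)|z_A|\big)+O(\delta^M)|z| . \tag{17}$$

Next we rescale. Let $\omega\ge\delta^3$ and $1\le\chi\le\delta^{-1}$ satisfy $|\sigma|\chi^2=O(\omega^2)$. Write the perturbation of $(R,S,J,\psi)$ as $(r,\ \omega s,\ \delta\omega h/\chi,\ \chi y/\delta)$, and use $\omega x$ as the variable. With $\Lambda=\sigma\chi^2/\omega^2$, Eq. (6) gives

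$$\begin{aligned}r'&=s,& s'&=\Big(\frac{F_R}{\omega^2}+\frac\Lambda{\chi^2}\Big)r+\frac{\delta F_J}{\omega\chi}h,\\ h'&=\Lambda a^2y,& y'&=\frac{\delta\Phi_R}{\omega\chi}r+\frac{\delta^2\Phi_J}{\chi^2}h,\end{aligned} \tag{18}$$

up to errors that we now bound.

Put $Y=(r,s,y,h)$. Since $R\sim\delta$ and $B=O(\delta^4)$, we have $|z_A|\le C\chi|Y|$ and $|z_B|\le C(\omega+\delta^3\chi)|Y|$. The errors in the equations for $r$ and $y$ are $O(e_A/\omega)$. Those for $s$ and $h$ are $O(\chi(e_B+\delta^3e_A)/\omega^2)$, together with $O(\delta)|Y|$ from replacing the amplitude of $Z_0$ by its limit. By Eq. (17), all of them are

$$O(\delta+|\sigma|+\omega+\delta^{M-8})\,|Y| .$$

The coefficients follow from Eq. (5). In both cases $F_R=\delta^6(W_{aa}+O(\delta))$ and $\delta^2\Phi_J=a^{-2}+O(\delta)$. Up to $O(\delta)$,

$$(F_J,\Phi_R)/\delta=(ba,\,2pa)\ \ \text{in case 1},\qquad (F_J,\Phi_R)/\delta^2=(-\Theta_a,\,\Theta_a)\ \ \text{in case 2}.$$

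Suppose that the resolvent bound fails for small $\sigma$. The problem is Fredholm of index zero, and all scale factors are bounded by fixed powers of $\delta^{-1}$. So there are sequences $\delta,\sigma\to0$ and periodic solutions with $\sup|Y|=1$ whose scaled forcing tends to zero. After passing to a subsequence, there are two possibilities.

Suppose first that $\sigma/\epsilon$ is bounded. Take $\omega=\delta^3$, with $\chi=\delta^{-1}$ in case 1 and $\chi=1$ in case 2, so that $\Lambda=\sigma/\epsilon$. Equation (18) converges uniformly to Eq. (16); in case 1 the variables of Eq. (16) are $-bh$ and $y/2p$. By the Arzelà–Ascoli theorem, the limit is a nontrivial periodic solution with $|\Lambda|\ge g$ and $|\arg(\Lambda+2g)|\le\pi/2+\eta$. This contradicts Lemma 2 and the choice of $g$.

Suppose instead that $|\sigma|/\epsilon\to\infty$. In case 1 take

$$\omega=\max(\delta|\sigma|^{1/4},|\sigma|^{1/2}),\qquad \chi=\max(1,\delta^2/\omega),$$

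and in case 2 take $\omega=|\sigma|^{1/2}$ and $\chi=1$. Then $|\Lambda|=1$ and $\omega/\delta^3\to\infty$. Centered at a maximum of $|Y|$, the solutions converge to a nontrivial bounded solution on the line of

$$r''=\kappa_1\Lambda r+\kappa_2ba\,h,\qquad y'=2\kappa_2pa\,r+\kappa_1h/a^2,\qquad h'=\Lambda a^2y,$$

with constant $a$. Here $\kappa_1=\lim\chi^{-2}$. In case 1, $\kappa_2=\lim\delta^2/(\omega\chi)$ and $\max(\kappa_1,\kappa_2)=1$. In case 2, $\kappa_1=1$ and the $\kappa_2$ terms are absent. A bounded solution requires a real $\xi$ with

$$(\xi^2+\kappa_1\Lambda)^2-2\kappa_2^2\,pb\,a^4\Lambda=0 .$$

Since $pb\le0$, every root $\Lambda$ of this equation is real and nonpositive. This contradicts $|\Lambda|=1$ and $|\arg\Lambda|\le\pi/2+\eta$, and proves the bound.

It remains to count eigenvalues. They are the zeros of $\det(\text{monodromy}-1)$, and the order of a zero is the algebraic multiplicity [20]. For $|\sigma|\le g\epsilon$ our changes of variables are periodic, invertible and analytic in $\sigma$, and the hyperbolic block contributes no zero. The determinant of the remaining block converges uniformly to that of Eq. (16). Lemma 2 and Rouché's theorem give exactly two zeros. ∎

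We can now prove the theorem. Let $\Pi$ be the spectral projection of the disc $|\sigma|<g\epsilon$, and let $v=c_\vartheta\partial_\vartheta w+c_x\partial_{x_0}w$ be tangent to $\mathbb T$. The corresponding variation of $A$ is $[-c_xR'+iR(c_\vartheta-c_x\psi')]e^{i(\psi+\vartheta)}$. Since $a$ is not constant,

$$\|v\|\ge C^{-1}\delta^4(|c_\vartheta|+|c_x|).$$

Differentiating the residual of $w$ gives $\|\mathcal Lv\|\le\delta^{M-K}\|v\|$. Moreover,

$$(1-\Pi)v=-\frac1{2\pi i}\oint_{|\sigma|=g\epsilon}(\sigma-\mathcal L)^{-1}\mathcal Lv\,\frac{d\sigma}\sigma ,$$

so $\|(1-\Pi)v\|\le\delta^{M-K}\|v\|$. The range of $\Pi$ is two-dimensional. It is therefore the image of the tangent plane and lies within an angle $\delta^{M-K}$ of it. It follows that $\|\mathcal L\Pi\|\le\delta^{M-K}$.

For $x_0=0$ and $\vartheta=0$ or $\pi$, the profile $w$ is even and its tangent vectors are odd. The range of $\Pi$ is invariant under reflection and close to the tangent plane, so it consists of odd functions. On even functions the resolvent is thus analytic in the disc, and $\|\mathcal L^{-1}f\|\le\delta^{-K}\|f\|_0$ by the maximum principle. The residual of $w$ is $O(\delta^M)$ and the nonlinear remainder is quadratic. The contraction principle therefore gives an exact even solution within $\delta^{M-K}$ of $w$, which proves (i).

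Lemma 3 and the preceding estimates apply to this exact solution, with $M$ replaced by $M-K$. One of the two small eigenvalues is zero by translation invariance, so the other is real. The principle of linearized stability for semilinear parabolic equations [21] then gives (ii).

If $pb>0$, the bound on the circle $|\sigma|=g\epsilon$ and the count inside it are unchanged, so the solutions still exist. The positive eigenvalue of Lemma 2 persists by Rouché's theorem, and they are unstable.

For (iii) we use a trapping argument of the kind familiar for approximately invariant manifolds [22]. Integrating the resolvent along the boundary of the sector in Lemma 3 gives

$$\|e^{t\mathcal L}(1-\Pi)\|\le\delta^{-K}e^{-2g\epsilon t}\qquad(t\ge1).$$

Let $n_*=\lceil\delta^{-9}\rceil$. For integers $j\le n_*$ we have $e^{j\mathcal L}\Pi=\Pi+O(\delta^{M-K})$, and hence $\|e^{j\mathcal L}\|\le\delta^{-K}$. Also $e^{n_*\mathcal L}=\Pi+O(\delta^{M-K})$, because $\epsilon n_*\ge\delta^{-1}$.

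By Duhamel's formula and parabolic smoothing, the time-one map of Eq. (2) sends $w+v$ to

$$w+e^{\mathcal L}v+O(\|v\|^2+\delta^M),$$

with constants independent of $L$. Let $w$ be a point of $\mathbb T$ nearest to the initial datum $w+v$, and put $d_0=\|v\|$. If $d_0$ is at most a sufficiently high fixed power of $\delta$, iterating $n_*$ times gives

$$\|u(t)-w\|\le\delta^{-K}(d_0+\delta^M)\quad(0\le t\le n_*),$$
$$\|u(n_*)-w-\Pi v\|\le\delta^{-K}(d_0^2+\delta^M).$$

Up to $\delta^{M-K}d_0$, the vector $\Pi v$ is a tangent vector with coefficients at most $\delta^{-K}d_0$. The distance of $u(n_*)$ from $\mathbb T$ therefore satisfies

$$d_1\le\delta^{-K}(d_0^2+\delta^M).$$

Fix $K$ large enough for all these estimates, and take $d_0\le\delta^{K+3}$ and $M\ge2K+6$. Then $d_1\le d_0/2+\delta^{M-K}\le\delta^{K+3}$, so the step can be repeated indefinitely. The distances at multiples of $n_*$ are eventually below $3\delta^{M-K}$, and intermediate times lose at most a factor $2\delta^{-K}$. Enlarging $K$ once more gives (iii) and completes the proof. ∎

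The hypotheses are easy to check. By Eq. (7), $pb<0$ is equivalent to

$$(\gamma_1+\gamma_2)(\gamma_1-3\gamma_2)>0 .$$

This is an open condition. It always holds when Eq. (7) is variational ($\gamma_2=0$) with $\gamma_1\ne0$. As an example with a non-variational amplitude equation, take

$$\partial_tu=-\tfrac14(1+\partial_x^2)^2u+u^2(u+u_{xx})+\lambda_1u+\lambda_2u^3+(\lambda_3-\tfrac{11}{40})u^5-c_7u^7 .$$

Substituting $u=\mathsf Ae^{ix}+\text{c.c.}$ at $\lambda=0$ gives $\gamma_1=4$, $\gamma_2=-2$ and $\gamma_3=-11/4$. Hence $p=-1/2$, $b=5$ and $\alpha=0$ before $Z$ is rescaled. The Jacobian of $\lambda\mapsto(\mu,\nu,\alpha)$ is triangular with diagonal $(1,-3,10)$, and $q=35c_7+\text{const}$. Case 1 therefore holds with $pb<0$ for large $c_7$. Removing $u^2(u+u_{xx})$ and the constant $11/40$ gives the cubic-quintic-septic Swift–Hohenberg equation of Ref. [9], which falls under case 2.

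In conclusion, we have proved that localized states over a self-generated pattern exist and are nonlinearly stable in general reflection-symmetric parabolic systems. The coexistence of two patterns is not sufficient for this. Near onset one needs the degeneracy $\mu=\nu=\alpha=0$ of the spatial normal form, and at a generic such point with $q>0$ the sign of $pb$ decides stability. The states then occupy a window in $\mu$ of width proportional to $\delta^5$, or to $\delta^6$ in the setting of Eq. (1). By comparison, the bistable range of Eq. (1) is proportional to $\delta^6$, and its pinning range is smaller than every power of $\delta$.

The theorem concerns rings whose scaled length $\ell$ is arbitrarily large but fixed as $\delta\to0$. The patch may fill as little as a fraction $c_0\ln\ell/\ell$ of the ring, although it still contains many wavelengths. We have not determined the sign of the sliding eigenvalue. Nor have we treated the infinite line at fixed $\delta$, where the phase constraint is lost and pinning is expected to take over.
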